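\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Conditional Disclosure of Secrets:\\ Secret Length and Linear Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the conditional disclosure of secrets (CDS) problem, parties with common randomness each send one signal to a referee, who must learn a secret if their inputs satisfy a predicate and nothing otherwise. Every predicate on $n$-bit inputs is known to admit signals only a constant factor longer than the secret, but the known schemes need secrets of length doubly exponential in $n$. We show that length $2^{O(n\log n)}$ suffices, with $3+\epsilon$ bits sent per party per secret bit, for any number of parties. Linear schemes need length $2^{\Omega(n)}$, so the exponent is optimal for them up to the factor $\log n$. Next, the worst-case linear tradeoff is characterized for two parties of which only one holds the secret. If the holder sends $\beta$ bits and the other party sends $\alpha$ bits per secret bit, then the optimal curve is $(\alpha-1)\beta(\beta-1)=1$, and all of it is approached with secrets of length $2^{O(n\log n)}$. The schemes use asymptotic interference alignment, and the converse counts overlaps of key spaces.
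\end{abstract}

\section{Introduction}
Conditional disclosure of secrets \cite{GIKM} is one of the simplest models of information theoretic access control. Several parties share a secret $W$ and some random keys, and each has an input. Each party sends one signal to a referee who knows all inputs. The referee must recover $W$ when the inputs satisfy a public predicate $f$, and must learn nothing when they do not. CDS is used in symmetric private information retrieval \cite{GIKM}, attribute-based encryption \cite{GKW} and secret sharing for general access structures \cite{LV}. Its efficiency is measured by the \emph{ratio} of the longest signal to the secret length $L$.

For one-bit secrets and arbitrary predicates on $n$-bit inputs, the nonlinear schemes of Liu, Vaikuntanathan and Wee \cite{LVW17,LVW18} send $2^{\tilde O(\sqrt n)}$ bits. Long secrets do much better. Applebaum, Arkis, Raykov and Vasudevan \cite{AARV} obtained ratio $O(n)$. Applebaum and Arkis \cite{AA} then obtained ratio $4$ for any number of parties, and ratio $3$ for two. These schemes, and the refinement in \cite{ABFNP}, index their keys by Boolean functions on the input domain. The secret is therefore exponentially long in the domain size, and doubly exponentially long in $n$. To our knowledge, substantially shorter secrets were known to suffice only for special predicates, such as those of low degree \cite{AA}.

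We first ask \emph{whether a constant ratio really needs doubly exponential secrets}. It does not. Every predicate has a binary linear scheme of ratio $3+\epsilon$ once $L\ge 2^{O(n\log n)}$. For a domain of size $N=2^n$, the required length falls from exponential in $N$ to $N^{O(\log\log N)}$. Linear schemes cannot go below order $\sqrt N$. The same reduction in length follows for uniform secret sharing, the application that motivated \cite{AA}.

We then ask \emph{which constants are possible for every predicate}. Li and Sun \cite{LS1,LS2} characterize the predicates with the best possible ratio and find the linear capacity of particular predicates. The worst case has remained open. We settle it for linear two-party schemes in which only one party holds the secret. This is also the tradeoff between key storage and broadcast bandwidth in compound secure groupcast \cite{SunCompound}, when the number of receivers is unbounded and any group may be selected.

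Both answers build on the treatment of secure groupcast by Sun \cite{Sun}. There, a linear scheme is feasible according to how the key space of the transmit signal overlaps the key space of each receiver. Many overlap constraints are met at once by asymptotic interference alignment \cite{CJ}, in which symbols are indexed by exponent vectors so that many commuting shifts almost preserve one space. In that work the keys are given, and each added receiver brings new coordinates to the exponent vector. In CDS the keys can be designed. We let all $2^n$ inputs share $O(n)$ coordinates by giving them nearly orthogonal shifts. This use of nearly orthogonal directions is due to Fischer et al.\ \cite{FLNRRS}, who constructed Ruzsa--Szemer\'edi graphs with it; see also \cite{GKK}. Our converse applies the overlap count of \cite{Sun} inside each layer of a Harder--Narasimhan type filtration \cite{HN} of the key space.

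\bigskip
{\it Notation: $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. Logarithms are binary unless a base is shown. Addition of bit strings is written $+$ for signals and $\oplus$ for inputs. We assume $n\ge2$.}

\section{Problem Statement}
There are $K$ parties and a predicate $f(x_1,\dots,x_K)\in\{0,1\}$ on finite domains. The secret $W$ is uniform, has length $L$, and is independent of the common keys $Z$. Party $k$ sends a signal $X_k$ that is a function of $(x_k,W,Z)$. For all inputs we require
\begin{align}
\text{[Correctness]}\quad & H(W\mid X_1,\dots,X_K)=0 &&\text{if } f(x_1,\dots,x_K)=1,\\
\text{[Security]}\quad & I(W;X_1,\dots,X_K)=0 &&\text{if } f(x_1,\dots,x_K)=0.
\end{align}
Thus both error and leakage are zero. A scheme has \emph{ratio} $\rho$ if every signal has length at most $\rho L$. It is \emph{linear} if $W$ and $Z$ are uniform vectors over a finite field and, for each fixed input, the signal is a linear function of $(W,Z)$.

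When $K=2$, Alice has input $x$ and sends $A_x$, and Bob has input $y$ and sends $B_y$. The scheme is \emph{one-sided} if $B_y$ does not depend on $W$. It \emph{achieves} $(\alpha,\beta)$ if every $B_y$ has length at most $\alpha L$ and every $A_x$ has length at most $\beta L$. One may read $B_y$ as the key stored by Receiver $y$, and $A_x$ as a broadcast to the group $\{y:f(x,y)=1\}$.

\subsection{Preliminary Result}
We restate the linear feasibility condition of \cite{Sun} in the form needed here. Write a linear one-sided scheme over $\F$ as $A_x={\bf V}_WW+{\bf V}Z$ and $B_y={\bf H}_yZ$, where $W\in\F^L$. Let $\cA$ and $\cB_y$ be the row spaces of ${\bf V}$ and ${\bf H}_y$.

\begin{lemma}\label{lem:feas}
Fix $x$ such that $f(x,y)=0$ for some $y$. There is a linear map $\sigma:\cA\to\F^L$ such that
\begin{align}
\text{[Correctness]}\quad &\sigma(\cA\cap\cB_y)=\F^L &&\text{if } f(x,y)=1,\\
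\text{[Security]}\quad &\sigma(\cA\cap\cB_y)=0 &&\text{if } f(x,y)=0.
\end{align}
\end{lemma}

{\it Proof:} If a row vector ${\bf c}$ satisfies ${\bf cV}=0$, then ${\bf c}A_x={\bf cV}_WW$, so security forces ${\bf cV}_W=0$. Hence $\sigma({\bf cV})={\bf cV}_W$ is well defined. A combination ${\bf c}A_x-{\bf c}'B_y$ is free of keys exactly when ${\bf cV}={\bf c}'{\bf H}_y$. So the linear functions of $W$ in the span of the signals are those in $\sigma(\cA\cap\cB_y)$. Finally, a linear function of a uniform vector is determined by other linear functions exactly when it lies in their span. \QED

\section{Secret Length}
We begin with two parties. Bob's domain may be arbitrarily large.

\begin{theorem}\label{thm:short}
Suppose $\beta>1$ and $(\alpha-1)\beta(\beta-1)>1$. There is a constant $c=c(\alpha,\beta)$ with the following property. Every predicate $f:\{0,1\}^n\times\mathcal Y\to\{0,1\}$ has a binary linear one-sided scheme that achieves $(\alpha,\beta)$, for every secret length $L\ge2^{cn\log n}$.
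\end{theorem}

The proof is in Section \ref{sec:short}. Two examples show its ingredients separately.

\begin{example}\label{ex:exact}
(Exact alignment, $\alpha=3/2$, $\beta=2$) Give each of Alice's $N$ inputs its own coordinate. For each $g\in\mathbb Z_3^N$ take two key bits $p(g)$ and $s(g)$. With $e_{x'}$ the unit vector of input $x'$, Bob sends
\[
B_y(g)=p(g)+\sum_{x':\ g_{x'}=1-f(x',y)}s(g+e_{x'}),\qquad g\in\mathbb Z_3^N .
\]
Alice sends the keys with $g_x=0$ in the clear, and uses the keys with $g_x=1$ as a one-time pad for $W$. So $L=2\cdot3^{N-1}$, Bob sends $3L/2$ bits, and Alice sends $2L$ bits.

The terms with $x'\ne x$ are interference. They are aligned, because they do not change the coordinate $g_x$. If $f(x,y)=1$, the rows with $g_x=0$ reveal every $s(g)$ with $g_x=1$. The rows with $g_x=1$ then reveal the remaining pad. If $f(x,y)=0$, the rows with $g_x=0$ contain only keys that Alice has already sent. The rows with $g_x=1$ are masked by the keys $s(g+e_x)$, and the rows with $g_x=2$ are masked by $p(g)$.
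\end{example}

\begin{example}
(Asymptotic alignment) The length $3^N$ above comes from asking $N$ shifts to be exactly orthogonal. Take instead $N$ nearly orthogonal vectors $d_x\in\{\pm1\}^m$, where $m=O(\log N)$, and index the keys by $g\in\mathbb Z_{3m}^m$. Cut $\mathbb Z_{3m}$ into three arcs of length $m$. The arc containing $\langle d_x,g\rangle$ takes the place of $g_x$. A shift by $d_x$ moves $g$ to the next arc. A shift by any other $d_{x'}$ leaves it in the same arc, unless it lies close to an endpoint.

Closeness to an endpoint does not depend on $x'$. So one small exceptional set serves all $N-1$ interfering terms. Alice publishes the keys $s(g)$ on this set and withholds the keys $p(g)$, which keeps the scheme exactly correct and exactly secure. The length is now of order $(3m)^m=N^{O(\log\log N)}$.
\end{example}

For linear schemes, little more can be saved. The following bound is essentially known \cite{GKW,BFMP}. Section \ref{sec:count} gives a short proof by the sampling argument of \cite{GKW}.

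\begin{proposition}\label{prop:count}
Fix a finite field. Suppose every predicate on $\{0,1\}^n\times\{0,1\}^n$ has a linear scheme over this field with signals of at most $D$ bits. Then $3D(2D+2n+1)\ge2^n$. In particular, ratio $\rho$ requires secrets of $\Omega(2^{n/2}/\rho)$ bits.
\end{proposition}

\subsection{More Parties and Secret Sharing}
Alice's role can be spread over any number of parties.

\begin{theorem}\label{thm:multi}
For every $\epsilon>0$ there is a constant $c$ with the following property. Let $K\ge2$, and let the inputs of parties $1,\dots,K-1$ have $n$ bits in total. Then every predicate has a binary linear scheme of ratio $3+\epsilon$, for every $L\ge2^{cn\log n}$.
\end{theorem}

In $d$-uniform secret sharing, $N$ servers store shares of a secret. More than $d$ servers can recover it, and fewer than $d$ learn nothing. A set of exactly $d$ servers can recover it if the set is on a given list, and otherwise learns nothing. For fixed $d$, shares of size $O(L)$ were obtained in \cite{AA} with $L$ exponential in $N^d$.

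\begin{corollary}\label{cor:ss}
Fix $d\ge2$. Every $d$-uniform access structure on $N$ servers has a scheme with secret length $L=N^{O(\log\log N)}$ and shares of length at most $(1+10d^d/d!)L$.
\end{corollary}

Both proofs are in Section \ref{sec:multi}. We have not optimized the dependence on $d$.

\section{Linear Tradeoff}
The constants in Theorem \ref{thm:short} cannot be improved by a linear scheme, however long the secret is. Let
\[
\mathcal R=\{(\alpha,\beta):\ \beta>1,\ (\alpha-1)\beta(\beta-1)\ge1\}.
\]

\begin{theorem}\label{thm:trade}
If $(\alpha,\beta)$ is in the interior of $\mathcal R$, then every predicate has a linear one-sided scheme that achieves it. If $(\alpha,\beta)\notin\mathcal R$, then some predicate has no linear one-sided scheme that achieves it, over any finite field and with any secret length.
\end{theorem}

The first part is Theorem \ref{thm:short}. The converse is proved in Section \ref{sec:conv}, and its main case is as follows.

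\begin{example}
(Evenly spread keys) Normalize dimensions by $L$. Suppose each $\cB_y$ has dimension $\alpha$ in a key space of dimension $\alpha/a$, and $\dim\cA=\beta$. Suppose also that every subspace $E$ meets the $\cB_y$ in average dimension at most $a\dim E$, both among the $y$ with $f(x,y)=1$ and among the others.

Correctness needs an overlap of dimension $1$, so $a\beta\ge1$. For the other $y$, the overlap $\cA\cap\cB_y$ has dimension at least $\alpha+\beta-\alpha/a$. Security puts this overlap inside $\ker\sigma$, which has dimension $\beta-1$. Thus $\alpha+\beta-\alpha/a\le a(\beta-1)$, and so
\[
\alpha\ \ge\ a\beta+\frac{a^2}{1-a}\ \ge\ 1+\frac1{\beta(\beta-1)} .
\]
General keys are not evenly spread. The proof splits the key space into layers that nearly are, and then accounts for the help one layer can give to another.
\end{example}

\begin{corollary}\label{cor:two}
Let $\rho^*$ be the infimum of the ratios that linear two-party schemes attain for every predicate, when both parties may use the secret. Then $1.324<\rho^*\le7/4$.
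\end{corollary}

{\it Proof:} For the upper bound, send half of the secret with $(\alpha,\beta)$ close to $(3/2,2)$, and the other half with the roles exchanged. For the lower bound, take a scheme of ratio $\rho$, run it on a fresh key $W'$ in place of $W$, and let Alice also send $W+W'$. The result is one-sided and achieves $(\rho,\rho+1)$. Theorem \ref{thm:trade} gives $\rho^3-\rho\ge1$. \QED

\section{Proofs}
\subsection{Proof of Theorem \ref{thm:short}: Short Secrets}\label{sec:short}
By continuity there are positive integers $u,v$ with
\begin{equation}\label{eq:uv}
\frac{u+v}{u}<\beta,\qquad 1+\frac{u^2}{v(u+v)}<\alpha .
\end{equation}
Set $Q=u^2+uv+v^2$, and let $0<\delta<1/(4Q)$ be a small constant.

\subsubsection{Shifts}
Set $m=\lceil3n/\delta^2\rceil$. There are vectors $d_x\in\{\pm1\}^m$, $x\in\{0,1\}^n$, with $|\langle d_x,d_{x'}\rangle|\le\delta m$ for all $x\ne x'$. Indeed, by Hoeffding's inequality a random choice fails with probability at most $4^ne^{-\delta^2m/2}<1$.

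Let $\Gamma=\mathbb Z_{Qm}^m$. For $g\in\Gamma$ define the \emph{level} $\ell_x(g)\in[0:Q-1]$ and the \emph{offset} $r_x(g)\in[0:m-1]$ by
\[
\langle d_x,g\rangle\bmod Qm=m\,\ell_x(g)+r_x(g).
\]
The map $g\mapsto\langle d_x,g\rangle$ is a surjective homomorphism onto $\mathbb Z_{Qm}$, so all pairs of level and offset occur equally often. Put $h=\lceil Q\delta m\rceil$, and call $g$ \emph{$x$-interior} if $h\le r_x(g)<m-h$. The other points form a fraction $\eta=2h/m\le3Q\delta<1$ of $\Gamma$. Since $\langle d_x,d_x\rangle=m$, the following hold for every integer $j$.
\begin{itemize}
\item[(P1)] Adding $jd_x$ to $g$ adds $j$ to $\ell_x(g)$ modulo $Q$, and keeps $r_x(g)$.
\item[(P2)] If $g$ is $x$-interior, $x'\ne x$ and $|j|<Q$, then $\ell_x(g+jd_{x'})=\ell_x(g)$.
\end{itemize}

Partition $[0:Q-1]$ into sets $\cC_0,\cC_1,\cC_2$ of sizes $v^2,uv,u^2$. Say that $g$ has \emph{$x$-class} $t$ if $\ell_x(g)\in\cC_t$. Since $u|\cC_t|=v|\cC_{t+1}|$, we may fix bijections
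\[
\pi_t:\cC_t\times[u]\to\cC_{t+1}\times[v],\qquad t\in\{0,1\}.
\]
For $g$ of $x$-class $t\in\{0,1\}$ and $i\in[u]$, write $\pi_t(\ell_x(g),i)=(\ell',j)$ and define
\[
\phi_x(g,i)=\big(g+(\ell'-\ell_x(g))\,d_x,\ j\big)\in\Gamma\times[v].
\]

\subsubsection{The scheme}
The keys are independent uniform bits $p(g,i)$, $i\in[u]$, and $s(g,j)$, $j\in[v]$, for all $g\in\Gamma$. Bob sends
\begin{equation}\label{eq:bob}
B_y(g,i)=p(g,i)+\sum_{x':\ g\text{ has $x'$-class }1-f(x',y)}s\big(\phi_{x'}(g,i)\big),\qquad(g,i)\in\Gamma\times[u].
\end{equation}

Fix Alice's input $x$. Let $I_t$ be the set of $x$-interior points of $x$-class $t$, and let $\partial$ be the set of points that are not $x$-interior. Alice sends
\begin{itemize}
\item[(a)] the keys $s(g,\cdot)$ for $g\in I_0\cup\partial$, and the keys $p(g,\cdot)$ for $g\in I_0$;
\item[(b)] the sum of $W$ and the vector of all keys $p(g,\cdot),s(g,\cdot)$ with $g\in I_1$.
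\end{itemize}
The secret length is $L_0=(u+v)|I_1|=(u+v)uv(1-\eta)|\Gamma|/Q$, the same for every $x$.

In (\ref{eq:bob}), call the term $x'=x$ the \emph{own term}, and call the terms $x'\ne x$ \emph{interference}. We use two facts.
\begin{itemize}
\item By (P1), $\phi_x$ maps $I_t\times[u]$ bijectively onto $I_{t+1}\times[v]$ for $t\in\{0,1\}$.
\item By (P2), the interference in a row with $g\in I_t$ uses only keys $s(g',\cdot)$ with $g'\in I_t\cup\partial$.
\end{itemize}

\emph{Correctness.} Let $f(x,y)=1$. In each row with $g\in I_0$ the own term is present, and all other terms are known from (a). The referee thus finds $s$ on all of $I_1$. In each row with $g\in I_1$ the own term is absent, and the interference is now known. The referee thus finds $p$ on all of $I_1$, and obtains $W$ from (b).

\emph{Security.} Let $f(x,y)=0$, and fix the values of $W$ and of the keys in (a). Rows with $g\in I_0$ have no own term, so they are determined by (a). The remaining keys fall into three independent uniform groups:
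\[
Z_1=(p,s\text{ on }I_1),\qquad Z_2=(s\text{ on }I_2),\qquad Z_3=(p\text{ on }I_2\cup\partial).
\]
The remaining signals also fall into three groups.
\begin{itemize}
\item Part (b) equals $Z_1+W$.
\item The rows with $g\in I_1$ equal $Z_2$, reordered by $\phi_x$, plus a function of $Z_1$.
\item The rows with $g\in I_2\cup\partial$ equal $Z_3$ plus a function of $(Z_1,Z_2)$.
\end{itemize}
This map from $(Z_1,Z_2,Z_3)$ is triangular, hence a bijection. So the remaining signals are uniform for every value of $W$, and the referee's view is independent of $W$.

\subsubsection{Lengths}
Bob sends $u|\Gamma|$ bits, and Alice sends $(u+v)(|I_0|+|I_1|)+v|\partial|$ bits. There are $(u+v)|\Gamma|$ key bits. Divided by $L_0$, these three numbers are
\begin{equation}\label{eq:len}
\frac{1}{1-\eta}\Big(1+\frac{u^2}{v(u+v)}\Big),\qquad
\frac{u+v}{u}+\frac{\eta\,Q}{(1-\eta)u(u+v)},\qquad
\frac{Q}{(1-\eta)uv}.
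\end{equation}
By (\ref{eq:uv}), a small enough $\delta$ puts the first two below $\alpha$ and $\beta$, with a margin independent of $n$. Also
\[
L_0\le(u+v)(Qm)^m=2^{O(n\log n)}.
\]
For a longer secret, pad with zeros and use $\lceil L/L_0\rceil$ independent copies. This multiplies the ratios by at most $1+L_0/L$, which the margin absorbs once $L/L_0$ exceeds a constant. \QED

\subsection{Proof of Proposition \ref{prop:count}: Lower Bound on the Length}\label{sec:count}
Let the field have $q$ elements, and put $N=2^n$. Pad each signal to $r=\lfloor D/\log q\rfloor$ symbols. Fix all secret symbols but one, $w$, to zero. Draw $t=2r+\lfloor\log_qN^2\rfloor+1$ independent samples of $(w,Z)$, so that $w$ and each signal symbol become vectors in $\F_q^t$.

If $f(x,y)=1$, the vector of $w$ lies in the span of the $2r$ vectors of $A_x$ and $B_y$. If $f(x,y)=0$, it is independent of them, and lies in their span with probability at most $q^{2r-t}<N^{-2}$. So for some samples this span test computes $f$ on all pairs.

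The sampled table has $t(1+2Nr)$ symbols and determines $f$. There are $2^{N^2}$ predicates, so
\[
N^2\le t(1+2Nr)\log q\le(2D+2n+1)\cdot3ND .
\]
\QED

\subsection{Proofs of Theorem \ref{thm:multi} and Corollary \ref{cor:ss}: More Parties}\label{sec:multi}
\subsubsection{Theorem \ref{thm:multi}}
Use the scheme of Section \ref{sec:short} with $u=v=1$. As $\delta\to0$, the three numbers in (\ref{eq:len}) tend to $3/2$, $2$ and $3$. Write Alice's signal as $A_x(W,Z)$. It is linear and does not depend on the predicate.

Place the inputs of parties $1,\dots,K-1$ on disjoint coordinates of $\{0,1\}^n$, so that their joint input is $x=x_1\oplus\dots\oplus x_{K-1}$. Let $y$ be the input of Party $K$. Split the secret into blocks $W_z$ of $L_0$ bits, $z\in\{0,1\}^n$. Take independent key vectors $Z^k_z$ for $k\in[K-1]$ and $z\in\{0,1\}^n$. For every $z$:
\begin{itemize}
\item Party $k\le K-2$ sends $Z^k_z+Z^{k+1}_{z\oplus x_k}$.
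\item Party $K-1$ sends $A_{z\oplus x_{K-1}}(W_z,Z^{K-1}_z)$.
\item Party $K$ sends Bob's signal with keys $Z^1_z$ for the predicate $f_z(x',y)=f(x'\oplus z,y)$.
\end{itemize}

Let $R$ denote the signals of the first $K-2$ parties. For fixed $Z^1$, the map $(Z^2,\dots,Z^{K-1})\mapsto R$ is a bijection. So $R$ is uniform and independent of $(W,Z^1)$.

Put $z'=z\oplus x_1\oplus\dots\oplus x_{K-2}$. A telescoping sum of entries of $R$ gives $D_z=Z^1_z+Z^{K-1}_{z'}$. By linearity, block $z'$ of the signal of Party $K-1$ equals
\[
A_{z\oplus x}(W_{z'},Z^1_z)+A_{z\oplus x}(0,D_z).
\]
The referee's view is therefore equivalent to $R$ together with $2^n$ independent runs of the two-party scheme. Run $z$ has secret $W_{z'}$ and predicate value $f_z(z\oplus x,y)=f(x,y)$. Correctness and security follow.

The secret has $2^nL_0=2^{O(n\log n)}$ bits, and the ratio is at most $3+\epsilon/2$ for small $\delta$. Longer secrets are handled by repetition, as before. \QED

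\subsubsection{Corollary \ref{cor:ss}}
We use the reduction by random partitions from \cite{AA}. Let $\theta=d!/d^d$. By the Chernoff bound, there are $J=O(\log N)$ colorings of the servers with $d$ colors such that every $d$-set receives all colors in at least $J_0=\lceil\theta J/2\rceil$ of them.

Apply Theorem \ref{thm:multi}, with $\epsilon=1$, to the $d$-party predicate ``$\{x_1,\dots,x_d\}$ is on the list.'' This gives ratio $4$ at some length $L_1=N^{O(\log\log N)}$. We may take $2^{L_1}>\max(N,J)$. View the secret as $J_0$ symbols of $\F_{2^{L_1}}$, and encode it into $J$ symbols with a Reed--Solomon code.

For each coloring, with fresh randomness, share its symbol additively as $w_0+w_1+\dots+w_d$. A server $x$ of color $k$ stores $w_k$ and the signal of Party $k$ on input $x$ for the secret $w_0$. Each server also stores a $(d+1)$-out-of-$N$ Shamir share of the whole secret.

A listed set recovers at least $J_0$ symbols, and hence the secret. A set of more than $d$ servers uses the Shamir shares. Any other set has at most $d$ servers. In each coloring it either misses a color, and so misses some $w_k$, or holds one signal of each party on a rejecting input. It therefore learns nothing from any coloring, or from the Shamir shares. Since these use independent randomness, it learns nothing in total. Each share has at most $(5J+J_0)L_1\le(1+10/\theta)J_0L_1$ bits. \QED

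\subsection{Proof of Theorem \ref{thm:trade}: Converse}\label{sec:conv}
Let $f_t$ be the predicate in which Bob holds $y\in[2^t]$, Alice holds a subset of $[2^t]$, and $f_t=1$ exactly when the subset contains $y$. Suppose that for every $t$ some linear one-sided scheme for $f_t$ achieves $(\alpha,\beta)$. We show that $(\alpha,\beta)\in\mathcal R$.

Fix $t$ and such a scheme, and divide all dimensions by $L$. Fix an integer $m\ge2$ and reals $\mu,M>0$. Put $\lambda_i=i/m$ and $\Delta=2(m+1)\alpha/t$.

\subsubsection{Layers of the key space}
For a nonempty set $J$ of Bob's inputs and a subspace $E$ of key coefficient vectors, define
\[
o_J(E)=\frac1{|J|}\sum_{y\in J}\dim(E\cap\cB_y),\qquad
\psi_J(\lambda)=\max_E\big(o_J(E)-\lambda\dim E\big).
\]
Then $0\le\psi_J(\lambda)\le\alpha$ for $\lambda\ge0$. Since $(E+E')\cap\cB_y$ contains $(E\cap\cB_y)+(E'\cap\cB_y)$, we have
\begin{equation}\label{eq:super}
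o_J(E+E')+o_J(E\cap E')\ge o_J(E)+o_J(E').
\end{equation}

If $J$ is split into equal halves $J_0,J_1$, then $2o_J=o_{J_0}+o_{J_1}$, and so $2\psi_J\le\psi_{J_0}+\psi_{J_1}$. Halve $[2^t]$ repeatedly to form a binary tree of depth $t$. The average of $\sum_{i=0}^m\psi_J(\lambda_i)$ over the nodes at one depth is nondecreasing in the depth, and lies in $[0,(m+1)\alpha]$. Hence some node $J$, with halves $J_0$ and $J_1$, satisfies
\begin{equation}\label{eq:stable}
\psi_{J_0}(\lambda_i)+\psi_{J_1}(\lambda_i)-2\psi_J(\lambda_i)\le\Delta\qquad\text{for all }i\in[0:m].
\end{equation}

Choose a maximizer $E_i$ for $\psi_J(\lambda_i)$. We may take $E_0$ to be the whole space and $E_m=0$. By (\ref{eq:stable}), $E_i$ is within $\Delta$ of the maximum for both $\psi_{J_0}(\lambda_i)$ and $\psi_{J_1}(\lambda_i)$.

These spaces are nested. Let $F=E_i\cap E_{i+1}$ and $k=\dim(E_{i+1}/F)$. Optimality of $E_i$, inequality (\ref{eq:super}) and optimality of $E_{i+1}$ give
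\[
\lambda_ik\ \ge\ o_J(E_i+E_{i+1})-o_J(E_i)\ \ge\ o_J(E_{i+1})-o_J(F)\ \ge\ \lambda_{i+1}k .
\]
So $k=0$, that is, $E_{i+1}\subseteq E_i$.

For $i\in[0:m-1]$ let $\tau_i=\dim(E_i/E_{i+1})$. Let $o$ be either $o_{J_0}$ or $o_{J_1}$. For every subspace $V$,
\begin{align}
o(E_i)-o(E_{i+1})&\ge\lambda_i\tau_i-\Delta,\label{eq:F1}\\
o(V\cap E_i)-o(V\cap E_{i+1})&\le\lambda_{i+1}\dim\frac{V\cap E_i}{V\cap E_{i+1}}+\Delta.\label{eq:F2}
\end{align}
Inequality (\ref{eq:F1}) is the near optimality of $E_i$, compared with $E_{i+1}$. For (\ref{eq:F2}), inequality (\ref{eq:super}) bounds the left side by $o((V\cap E_i)+E_{i+1})-o(E_{i+1})$. Now apply the near optimality of $E_{i+1}$.

\subsubsection{Overlap constraints}
Give Alice the subset $J_1$, and take $\cA$ and $\sigma$ from Lemma \ref{lem:feas}. Define
\[
b_i=\dim\frac{\cA\cap E_i}{\cA\cap E_{i+1}},\qquad
e_i=\dim\frac{\sigma(\cA\cap E_i)}{\sigma(\cA\cap E_{i+1})}.
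\]
Then $0\le e_i\le b_i\le\tau_i$, $\sum_ie_i=1$ and $\sum_ib_i\le\beta$. The layers of $\ker\sigma$ have dimensions $b_i-e_i$.

\emph{Key size.} Summing (\ref{eq:F1}) gives
\begin{equation}\label{eq:key}
\alpha\ge\sum_i\lambda_i\tau_i-m\Delta .
\end{equation}

\emph{Correctness.} For $y\in J_1$, the map $\sigma$ induces a surjection from $(\cA\cap\cB_y)/(\cA\cap E_j\cap\cB_y)$ onto $\F^L/\sigma(\cA\cap E_j)$. The latter space has dimension $\sum_{i<j}e_i$. Average over $J_1$ and use (\ref{eq:F2}) with $V=\cA$. For every $j$ this gives
\begin{equation}\label{eq:cor}
\sum_{i<j}(\lambda_{i+1}b_i-e_i)\ge-m\Delta .
\end{equation}

\emph{Security.} For $y\in J_0$ we have $\cA\cap\cB_y\subseteq\ker\sigma$. Counting dimensions inside $E_j$,
\[
\dim(\ker\sigma\cap E_j\cap\cB_y)\ge\dim(\cA\cap E_j)+\dim(\cB_y\cap E_j)-\dim E_j .
\]
Average over $J_0$. Use (\ref{eq:F2}) with $V=\ker\sigma$ on the left, and (\ref{eq:F1}) on the right:
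\[
\sum_{i\ge j}\lambda_{i+1}(b_i-e_i)+m\Delta\ \ge\ \sum_{i\ge j}(b_i+\lambda_i\tau_i-\tau_i)-m\Delta .
\]
Since $\lambda_{i+1}=\lambda_i+1/m$, for every $j$ we obtain
\begin{equation}\label{eq:sec}
\sum_{i\ge j}\big((1-\lambda_i)(\tau_i-b_i)-\lambda_{i+1}e_i\big)\ge-2m\Delta-\beta/m .
\end{equation}

\subsubsection{Combining the constraints}
Let $\nu(a)=\min\{a/(1-a),M\}$, with $\nu(1)=M$. Put
\[
\kappa_i=1+\mu/\lambda_{i+1},\qquad \nu_i=\nu(\lambda_i).
\]
The $\kappa_i$ are positive and nonincreasing. The $\nu_i$ are nondecreasing and lie in $[0,M]$. Summation by parts in (\ref{eq:cor}) and (\ref{eq:sec}) therefore gives
\begin{align}
\sum_i(\lambda_{i+1}+\mu)b_i&\ge\sum_i\kappa_ie_i-\kappa_0m\Delta,\label{eq:a1}\\
\sum_i\lambda_i(\tau_i-b_i)&\ge\sum_i\nu_i\lambda_{i+1}e_i-M(2m\Delta+\beta/m).\label{eq:a2}
\end{align}
In (\ref{eq:a2}) we also used $\lambda_i\ge\nu_i(1-\lambda_i)$ and $\tau_i\ge b_i$. From (\ref{eq:key}), (\ref{eq:a1}), (\ref{eq:a2}) and $\sum_ie_i=1$,
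\begin{align*}
\alpha+\mu\beta&\ge\sum_i(\lambda_{i+1}+\mu)b_i+\sum_i\lambda_i(\tau_i-b_i)-\frac\beta m-m\Delta\\
&\ge\min_i\big(\kappa_i+\nu_i\lambda_{i+1}\big)-\frac{(M+1)\beta}m-(1+\kappa_0+2M)m\Delta .
\end{align*}

The last line does not depend on the field, the secret length or the scheme. Let $t\to\infty$, so that $\Delta\to0$. Then let $m\to\infty$, using the uniform continuity of $\nu$ on $[0,1]$. We get
\[
\alpha+\mu\beta\ge\inf_{0<a\le1}\big(1+\mu/a+a\,\nu(a)\big).
\]
Wherever $\nu(a)=M$, the bracket is at least $M^2/(M+1)$. So letting $M\to\infty$ gives
\[
\alpha+\mu\beta\ \ge\ \min_{0<a<1}\Big(1+\frac{a^2}{1-a}+\frac\mu a\Big)\ =\ \min_{(\alpha',\beta')\in\mathcal R}(\alpha'+\mu\beta'),
\]
where the equality is the substitution $\beta'=1/a$.

This holds for all $\mu>0$. The set $\mathcal R$ is closed and convex, lies in the positive quadrant, and is closed under increasing either coordinate. Any point outside it is therefore strictly separated from it by a linear form with positive coefficients. Hence $(\alpha,\beta)\in\mathcal R$. \QED

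\section{Conclusion}
Constant-ratio CDS for arbitrary predicates does not need doubly exponential secrets. Alignment along nearly orthogonal shifts gives length $2^{O(n\log n)}$ for any number of parties. For two parties with a single holder of the secret, the same schemes approach the optimal worst-case linear tradeoff $(\alpha-1)\beta(\beta-1)=1$.

Three questions remain open. The first is whether the factor $\log n$ in the exponent can be removed. The second is the exact linear ratio when both parties use the secret, which Corollary \ref{cor:two} only brackets. The third is whether nonlinear schemes can improve either the length or the tradeoff, since both of our converses are for linear schemes.

\begin{thebibliography}{99}
\bibitem{GIKM} Y. Gertner, Y. Ishai, E. Kushilevitz and T. Malkin, ``Protecting data privacy in private information retrieval schemes,'' \emph{J. Comput. Syst. Sci.}, 2000.
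\bibitem{GKW} R. Gay, I. Kerenidis and H. Wee, ``Communication complexity of conditional disclosure of secrets and attribute-based encryption,'' CRYPTO, 2015.
\bibitem{LV} T. Liu and V. Vaikuntanathan, ``Breaking the circuit-size barrier in secret sharing,'' STOC, 2018.
\bibitem{LVW17} T. Liu, V. Vaikuntanathan and H. Wee, ``Conditional disclosure of secrets via non-linear reconstruction,'' CRYPTO, 2017.
\bibitem{LVW18} T. Liu, V. Vaikuntanathan and H. Wee, ``Towards breaking the exponential barrier for general secret sharing,'' EUROCRYPT, 2018.
\bibitem{AARV} B. Applebaum, B. Arkis, P. Raykov and P. N. Vasudevan, ``Conditional disclosure of secrets: Amplification, closure, amortization, lower-bounds, and separations,'' CRYPTO, 2017.
\bibitem{AA} B. Applebaum and B. Arkis, ``On the power of amortization in secret sharing: $d$-uniform secret sharing and CDS with constant information rate,'' TCC, 2018; \emph{ACM Trans. Comput. Theory}, 2020.
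\bibitem{ABFNP} B. Applebaum, A. Beimel, O. Farr\`as, O. Nir and N. Peter, ``Secret-sharing schemes for general and uniform access structures,'' EUROCRYPT, 2019.
\bibitem{LS1} Z. Li and H. Sun, ``Conditional disclosure of secrets: A noise and signal alignment approach,'' \emph{IEEE Trans. Commun.}, 2022.
\bibitem{LS2} Z. Li and H. Sun, ``On the linear capacity of conditional disclosure of secrets,'' \emph{IEEE Trans. Commun.}, 2023.
\bibitem{SunCompound} H. Sun, ``Compound secure groupcast: Key assignment for selected broadcasting,'' arXiv preprint, 2020.
\bibitem{Sun} H. Sun, ``Secure groupcast: Extra-entropic structure and linear feasibility,'' arXiv:2006.05944, 2020.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, 2008.
\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, ``Monotonicity testing over general poset domains,'' STOC, 2002.
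\bibitem{GKK} A. Goel, M. Kapralov and S. Khanna, ``On the communication and streaming complexity of maximum bipartite matching,'' SODA, 2012.
\bibitem{HN} G. Harder and M. S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, 1975.
\bibitem{BFMP} A. Beimel, O. Farr\`as, Y. Mintz and N. Peter, ``Linear secret-sharing schemes for forbidden graph access structures,'' TCC, 2017.
\end{thebibliography}
\end{document}
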